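\documentclass[prl,twocolumn,amsmath,amsfonts,amssymb]{revtex4}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{The geometric theory of interacting stochastic pumps beyond the
stationary saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the counting statistics of slowly driven mesoscopic pumps
with nonlinear kinetics from the master equation, with controlled
errors. If one stationary saddle point dominates the whole cycle, the
cumulant generating function has an expansion to all orders in the
inverse size and the inverse period, uniform in their ratio. We find
the first finite-size geometric term in closed form and show that it
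can carry the entire pump current. If the dominant saddle point changes
along the cycle, the known geometric formula fails at leading order. We
derive the missing term. It is extensive and independent of the driving
speed, but it is not odd under reversal of the cycle, and it survives
when only one parameter is driven. The theory applies to lattice
ratchets with interacting particles and to epidemics on networks.
\end{abstract}


\maketitle

{\em Introduction.} Slow periodic driving produces currents in ratchet
potentials \cite{parrondo}, enzymes \cite{epl} and heat junctions
\cite{ren}, even when no frozen configuration of the device would carry
one (see \cite{review} for a review). Sinitsyn and Nemenman \cite{SN}
gave these effects a common description. For a system of size $N$
driven with period $T_0$, they evaluated the path integral for the
moment generating function (mgf) of the flux at its stationary saddle
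point $(x,p)$. The logarithm of the mgf per period is then
\begin{equation}
\Lambda\approx NT_0\int_0^1\lambda(s)\,ds-N\oint p\cdot dx,
\label{SN}
\end{equation}
where $s=t/T_0$ and $\lambda$ is the saddle point value of the
Hamiltonian. The second term is geometric. It does not depend on the
speed of driving, and it changes sign with the direction. All examples
in \cite{SN} have Hamiltonians linear in the particle numbers, for
which the saddle point is exact. Interacting ratchets and epidemics on
networks were left as open problems.

Later work added nonadiabatic corrections \cite{ohkubo,wang,oka} and
made the slow expansion rigorous \cite{mss}, but at a fixed system
size. The large-size theory of nonlinear networks has identified the
dominant saddle points, and first-order transitions between them, for
constant rates \cite{lazarescu,chabane}. Joint limits of weak noise and
slow driving have been studied for parabolic equations \cite{liu} at
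the leading order of the growth rate, which does not resolve a
geometric term. To our knowledge, it has remained open what becomes of
(\ref{SN}) when the kinetics is nonlinear and both $N$ and $T_0$ are
large.

We answer this question by bounding the master equation from above and
below, for any number of species. In this letter, we obtain three
results. When one saddle point dominates the cycle, (\ref{SN}) is the
beginning of a uniform double expansion, Eq.~(\ref{expansion}). Its
next geometric term is given by Eq.~(\ref{geom}). When the dominant
saddle point changes along the cycle, (\ref{SN}) misses a geometric
term of order $N$ and must be replaced by Eq.~(\ref{switch}). In that
case the adiabatic and the large-size limits do not commute.

{\em Counting statistics of a nonlinear pump.} Let $x$ be the vector of
particle numbers divided by $N$. After conserved quantities are
eliminated, it lies in a compact convex polytope $K\subset\mathbb R^d$.
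Put $\eps=1/N$ and $\delta=1/T_0$. Reaction $r$ occurs at the rate
$Nw_r(x,s,\eps)$, shifts $x$ by $\eps\nu_r$, and adds $\sigma_r$ to the
counted charge $Q$. We assume that
\begin{enumerate}\itemsep 0mm
\item the $w_r$ are smooth and have period one in $s$, and for each $s$
they define an irreducible chain on $K\cap\eps\mathbb Z^d$;
\item every vector in $\mathbb R^d$ is a nonnegative combination of the
finitely many $\nu_r\in\mathbb Z^d$;
\item at $\eps=0$, each $w_r$ is a strictly positive smooth function
times a product of fixed affine functions of $x$ that are positive
inside $K$.
\end{enumerate}
This allows mass action, exclusion and arbitrary smooth interaction
factors.

Our goal is to find
$\Lambda=\lim_{n\to\infty}n^{-1}\ln\la e^{\chi Q(nT_0)}\ra$ for a real
counting field $\chi$. It is the logarithm of the Perron eigenvalue of
the one-period propagator generated by
\begin{equation}
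\cL f(x)=N\sum_r w_r\left[e^{\chi\sigma_r}f(x+\eps\nu_r)-f(x)\right].
\end{equation}
We write $\mu(s)$ for the top eigenvalue of $\cL$ at frozen $s$. The
Hamiltonian $H(x,p,s)$ and its first correction $h$ are defined by
\begin{equation}
\sum_r w_r\left(e^{p\cdot\nu_r+\chi\sigma_r}-1\right)
=H+\eps h+O(\eps^2).
\end{equation}
Inside $K$, $H$ is strictly convex and superlinear in $p$.

A {\em branch} is a smooth family $(x^j_s,p^j_s)$ of solutions of
$H_x=H_p=0$ inside $K$. The value of $H$ on it is $\lambda^j(s)$. A
{\em regular} cycle has one branch, defined over the whole period. In a
{\em switching} cycle, finitely many points $s_j$ cut the period into
arcs, and each arc has its own branch, defined slightly beyond its
ends. At $s_j$ the two adjacent branches have different $x$, and their
$\lambda^j$ cross with different slopes. Elsewhere the branch of the
arc has the strictly largest $\lambda^j$. We put
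$\lambda=\max_j\lambda^j$.

We must also require that no other trajectory beats these saddle
points. We assume that there are a smooth periodic function $v(x,s)$
and a constant $c>0$ such that
\begin{align}
H(x,\nabla v,s)&\le\lambda^j(s)-c|x-x_s^j|^2,\label{D1}\\
H(x,\nabla v,s)&<\lambda(s).\label{D2}
\end{align}
Here (\ref{D1}) holds within a fixed distance of each branch, and
(\ref{D2}) holds at all points of $K$ except the $x_s^j$ with
$\lambda^j=\lambda$. In the language of weak KAM theory, $v$ is a
strict subsolution \cite{fathi}. We construct it below for all
monostable networks at small $\chi$, and for one species at arbitrary
$\chi$. All estimates are for large $N$ and $T_0$, and $C$ denotes
constants independent of both.

{\em Local solution near a saddle point.} Let $\cD=\partial_t+\cL$.
Then $\cD e^{Nu}=N\cR[u]e^{Nu}$, where
\begin{multline}
\cR[u]=\delta\,\partial_su\\
+\sum_rw_r\left\{e^{\chi\sigma_r+N[u(x+\eps\nu_r)-u(x)]}-1\right\}.
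\end{multline}
We fix a branch, drop its index, put $y=x-x_s$, and solve
$\cR[u]=g(s)$ in formal power series.

First we need the quadratic part of $u$. Since $p_s$ is the only
minimizer of $H(x_s,\cdot)$, (\ref{D1}) gives $\nabla v(x_s)=p_s$. Let
$A=H_{pp}>0$, $J=\nabla^2v(x_s)$ and $B_0=H_{px}+AJ$. By (\ref{D1}),
\begin{equation*}
\Theta=-(H_{xx}+H_{xp}J+JH_{px}+JAJ)>0.
\end{equation*}
Kalman's theorem \cite{kalman} states that, for $A,\Theta>0$, the
equation $B_0^TY+YB_0-YAY+\Theta=0$ has exactly one symmetric solution
with $B_0-AY$ stable, and that $Y>0$. Stable means that all eigenvalues
have negative real parts. Thus $P=J-Y$ solves
\begin{equation}
H_{xx}+H_{xp}P+PH_{px}+PAP=0,
\label{riccati}
\end{equation}
with $B=H_{px}+AP$ stable. By the implicit function theorem, $P$
depends smoothly on the Hessian of $H$.

Now give $y$ and $\delta$ weight one and $\eps$ weight two, as in the
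WKB expansion at the bottom of a well \cite{helffer}. We look for
\begin{align*}
u&=p_s\cdot y+\tfrac12y\cdot Py+\delta\,q\cdot y+\sum_{n\ge3}u_n,\\
g&=\sum_{k,l\ge0}\eps^k\delta^lg_{kl}(s),
\end{align*}
where $u_n$ is a polynomial of weight $n$ that vanishes at $y=0$. Dots
on $x_s,p_s,P$ denote $d/ds$. The equations of weight up to two are
solved by (\ref{riccati}), by $B^Tq=P\dot x_s-\dot p_s$, and by fixing
the constants in $g$. In particular,
\begin{equation}
g_{00}=\lambda,\quad g_{01}=-p_s\cdot\dot x_s,\quad
g_{10}=h+\tfrac12\tr AP.
\label{low}
\end{equation}
Because $H_p=0$, the polynomial $u_n$ first appears at weight $n$,
through
\begin{equation}
\left[By+\delta(Aq-\dot x_s)\right]\cdot\nabla u_n
+\tfrac\eps2A:\nabla^2u_n,
\label{transport}
\end{equation}
where $X:Z=\sum X_{ab}Z_{ab}$. The operator $By\cdot\nabla$ is
invertible on homogeneous polynomials of positive degree, since its
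eigenvalues are sums of eigenvalues of $B$. The other terms in
(\ref{transport}) lower the degree in $y$. Hence $u_n$ is determined
uniquely from the top degree down, and the $y$-independent remainder is
the weight-$n$ part of $g$. All coefficients are smooth in $s$.

{\em Two-sided bounds on the mgf.} The propagator $U(t,t')$ has
nonnegative entries, and $\partial_{t'}[U(t,t')f(t')]=U\cD f$.
Therefore
\begin{equation}
\cD f\le\gamma(t)f\ \Rightarrow\
U(t,t')f(t')\le e^{\int_t^{t'}\gamma}f(t),
\label{comparison}
\end{equation}
and likewise with both inequalities reversed. A periodic $f>0$ thus
bounds $\Lambda$ from above, and a periodic nonzero $f\ge0$ bounds it
from below. We now build both functions for a regular cycle.

Let $\rho=(\eps+\delta)^{1/4}$, and truncate $u$ and $g$ to weights
below some $m\ge3$. Put $\tilde u=u+v(x_s,s)$ and
$\tilde g=g+\delta\,dv(x_s,s)/ds$. For $|y|\le3\rho$, Taylor's theorem
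gives
\begin{equation*}
\cR[\tilde u]=\tilde g+O(\rho^m),\quad
v-\tilde u=\tfrac12y\cdot Yy+O(\rho^3).
\end{equation*}
Choose $\kappa>0$ with $Y\ge32\kappa$, and a smooth cutoff
$0\le\zeta\le1$ that equals one on the unit ball and vanishes outside
the ball of radius two. Define
\begin{equation}
F_1=\zeta(y/\rho)e^{N\tilde u},\qquad F_2=e^{N(v-\kappa\rho^2)}.
\end{equation}
In a {\em core} $|y|\le a\rho$, with $a<1/2$ small and fixed,
$F_2\le e^{-\kappa N\rho^2/2}F_1$. On the {\em rim}
$\rho/2\le|y|\le3\rho$, we have instead
$e^{N\tilde u}\le e^{-\kappa N\rho^2}F_2$. Since
$N\rho^2\ge\rho^{-2}$, both exponentials are smaller than any power of
$\rho$.

Let $\mathbf 1$ be the indicator of the complement of the core. We have
$\cR[v]=H(x,\nabla v,s)+O(\rho^4)$ and $\tilde g=\lambda+O(\rho^4)$. So
(\ref{D1}) and (\ref{D2}) give, with some $c_1>0$,
\begin{equation}
(\cD-N\tilde g)F_2\le N\rho^mF_1-2c_1N\rho^2F_2\mathbf 1.
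\label{F2}
\end{equation}
For $|y|\le\rho/2$ the cutoff has no effect, and
$(\cD-N\tilde g)F_1=O(N\rho^m)F_1$. On the rim this quantity is
$O(N)e^{N\tilde u}$, and beyond the rim it vanishes. Hence
\begin{equation}
|(\cD-N\tilde g)F_1|\le CN\rho^mF_1+c_1N\rho^2F_2\mathbf 1.
\label{F1}
\end{equation}
Adding (\ref{F2}) and (\ref{F1}), we see that $f_+=F_1+F_2$ obeys
$\cD f_+\le N(\tilde g+C\rho^m)f_+$. Subtracting them gives
\begin{equation*}
(\cD-N\tilde g)(F_1-F_2)\ge-CN\rho^mF_1+c_1N\rho^2F_2\mathbf 1.
\end{equation*}
Where $F_1>F_2$, the right side is at least $-2CN\rho^m(F_1-F_2)$. In
the core this follows from $F_1\le2(F_1-F_2)$, and outside it from
$\rho^m\ll\rho^2$. The off-diagonal entries of $\cL$ are nonnegative,
so $f_-=\max(F_1-F_2,0)$ obeys $\cD f_-\ge N(\tilde g-2C\rho^m)f_-$ for
almost all $t$. Note that $f_-$ is positive in the core and vanishes
for $|y|\ge\rho/2$, so that this bound uses only (\ref{D1}).

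The total derivative in $\tilde g$ integrates to zero. Taking $m=4M$,
we conclude that, on a regular cycle and for every $M$,
\begin{equation}
\frac{\Lambda}{NT_0}=\sum_{k+l<M}\frac{S_{kl}}{N^kT_0^l}
+O\left(N^{-M}+T_0^{-M}\right),
\label{expansion}
\end{equation}
where $S_{kl}=\int_0^1g_{kl}\,ds$. No relation between $N$ and $T_0$
has been assumed. Reversing the cycle amounts to $\delta\to-\delta$,
which multiplies $S_{kl}$ by $(-1)^l$.

By (\ref{low}), $S_{00}$ and $S_{01}$ are the two terms of (\ref{SN}),
which is thereby proved for nonlinear kinetics on regular cycles. The
term $T_0S_{10}$, absent from (\ref{SN}), generically exceeds the
geometric one once $T_0\gg N$. If (\ref{expansion}) holds uniformly in
an interval of $\chi$, it may be differentiated once to give the mean
flux. Indeed, $\Lambda$ is convex in $\chi$, so difference quotients
bound its derivative with the square root of the original error, and
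$M$ is arbitrary.

{\em Geometric phase at finite size.} The $g_{k1}$ are linear in the
$s$-derivatives of the rates, so all $S_{k1}$ are contour integrals.
Our goal here is to evaluate $S_{11}$ without solving for $u_3$.

Let $u^0$ be the formal series $u$ at $\delta=0$, and let $\cG$ be the
linearization of $\cR$ about it at $\delta=0$:
\begin{equation*}
\cG\phi=N\sum_rw_re^{\chi\sigma_r+N[u^0(x+\eps\nu_r)-u^0(x)]}
[\phi(x+\eps\nu_r)-\phi(x)].
\end{equation*}
Its lowest-weight part is $By\cdot\nabla+\frac\eps2A:\nabla^2$. By the
argument after (\ref{transport}), each series in $y$ and $\eps$ can be
written as $\phi=\cG\psi+\la\phi\ra$, with a unique series $\la\phi\ra$
in $\eps$ whose weight is no lower than that of $\phi$. In particular,
terms of weight three or more have averages $O(\eps^2)$. From
$\la\cG(yy^T)\ra=0$ we get $\la yy^T\ra=\eps V+O(\eps^2)$, where
\begin{equation}
BV+VB^T+A=0.
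\label{lyap}
\end{equation}
The part of $\cR[u]=g$ linear in $\delta$ now reads
$\sum_k\eps^kg_{k1}=\la\partial_su^0\ra$. With $\bar x=\la x\ra$ and
$\bar p=\la\nabla u^0\ra$, this equals
\begin{equation}
-\bar p\cdot\dot x_s+\dot p_s\cdot\la y\ra
+\tfrac\eps2\tr V\dot P+O(\eps^2).
\label{conn}
\end{equation}

To locate $(\bar x,\bar p)$, we average $\cG x$ and the identity
$\nabla\cR[u^0]=0$, using $\la\cG x\ra=\la\cG\nabla u^0\ra=0$. Up to
weight two, the remaining terms are the $p$- and $x$-derivatives of
$H+\eps h+\frac\eps2H_{pp}:P$, taken with $P$ fixed and evaluated at
$p=\nabla u^0(x)$. Expand them about $(\bar x,\bar p)$. The covariances
of $x$ and $\nabla u^0$ are $\eps V$, $\eps VP$ and $\eps PVP$. Hence,
for any phase space derivative $\partial$,
\begin{multline}
\partial H+\eps\,\partial h+\tfrac\eps2\big[\partial A:P
+\partial H_{xx}:V\\
+2\,\partial H_{xp}:VP+\partial A:PVP\big]=O(\eps^2)
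\label{shift}
\end{multline}
at $(\bar x,\bar p)$. Now let (\ref{riccati}) define $P(x,p)$ also near
the saddle point. Differentiate (\ref{riccati}), multiply by $V$, take
the trace and use (\ref{lyap}). This shows that the last three terms in
the bracket add up to $\tr(A\,\partial P)$. So, up to $O(\eps^2)$,
$(\bar x,\bar p)$ is the saddle point of
\begin{equation}
H_N=H+\frac1N\left[h+\tfrac12\tr AP(x,p)\right].
\label{HN}
\end{equation}
That point is locally unique, since the Hessian of $H$ has determinant
$\pm(\det B)^2\ne0$. Integrating the second term of (\ref{conn}) by
parts, we obtain
\begin{equation}
NS_{01}+S_{11}=-N\oint\bar p\cdot d\bar x
+\frac12\oint\tr(V\,dP)+O(N^{-1}).
\label{geom}
\end{equation}
Thus interactions displace the contour in phase space, and they add a
second geometric phase, carried by the Gaussian fluctuations around it.

Riccati equations are familiar from the static statistics of linear
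diffusions \cite{jaksic}, and the bracket in (\ref{HN}) is the usual
Gaussian correction to the static growth rate. Phases of Gaussian wave
packets are known in semiclassical mechanics \cite{littlejohn}. The
contribution of the present derivation is the complete order-one term
in the pump statistics, including the anharmonic displacement. For
rates that are linear in $x$ and independent of $\eps$, as in
\cite{SN}, one has $h=P=0$ near $\chi=0$, and this term vanishes.

{\em Geometric cost of switching.} Now consider a switching cycle. Let
$x_j^-$ and $x_j^+$ be the outgoing and the incoming saddle points at
$s_j$. With $s$ frozen at $s_j$, introduce the Lagrangian
$\ell(x,\xi)=\max_p(p\cdot\xi-H)$ and the cost
\begin{equation}
\Gamma_j=\inf\int_0^T\left[\ell(x,dx/dt)+\lambda(s_j)\right]dt.
\label{Gamma}
\end{equation}
The infimum is over all $T$ and all piecewise smooth paths inside $K$
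from $x_j^-$ to $x_j^+$. This is the Ma\~n\'e potential of weak KAM
theory \cite{fathi}. Since $\ell+\lambda\ge\nabla v\cdot\xi$, we have
\begin{equation*}
\Gamma_j\ge\Delta_jv\equiv v(x_j^+,s_j)-v(x_j^-,s_j).
\end{equation*}
We let $N,T_0\to\infty$ with $T_0\le N^M$ for some fixed $M$, and we
take $m>4M+4$, so that $T_0\rho^m\to0$. We first bound $\Lambda$ from
above, then optimize this bound over $v$, and finally show that it is
attained.

For the upper bound, take $f_+=F_2+\sum_j\zeta_j^NF_1^j$. Here
$\zeta_j(s)\in[0,1]$ is a smooth cutoff that equals one near arc $j$
and is supported where branch $j$ is defined. Let
$g_*=\max_j\tilde g^j$. Near a branch with $\zeta_j=1$, (\ref{F2}) and
(\ref{F1}) apply as before. Away from the branches, (\ref{D2}) applies.
Where $0<\zeta_j<1$, the value $\lambda^j$ lies a fixed amount below
$\lambda$, so near that branch both $F_1^j$ and $F_2$ satisfy their
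inequalities with a margin of order $N$. The additional term
$N\delta\,\zeta_j'\zeta_j^{N-1}F_1^j$ is absorbed by the margin of
$F_1^j$ if $\zeta_j\ge1/2$. Otherwise it is absorbed by that of $F_2$,
because $F_1^j\le e^{CN\rho^2}F_2$. Hence
$\cD f_+\le N(g_*+C\rho^m)f_+$.

The same functions with $s$ frozen and $\delta=0$ give
$\mu(s)/N=\max_jg^j|_{\delta=0}+O(\eps^{m/4})$. Moreover,
\begin{equation*}
\tilde g^j=g^j|_{\delta=0}+\delta\left[\frac{dv(x^j_s,s)}{ds}
-p^j_s\cdot\dot x^j_s\right]+O(\delta\rho^4),
\end{equation*}
and the maximizing index differs from that of the arc only within
$O(\rho^4)$ of the $s_j$. It follows that
\begin{multline}
\frac\Lambda N\le\frac{T_0}N\int_0^1\mu\,ds
-\sum_j\int_{{\rm arc}\,j}p\cdot dx\\
-\sum_j\Delta_jv+o(1).
\label{upper}
\end{multline}

Next we show that $v$ can be chosen with $\Delta_jv$ arbitrarily close
to $\Gamma_j$. Fix $s=s_j$, and let $\Phi(x)$ be the infimum
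(\ref{Gamma}) with $x_j^+$ replaced by $x$. Appending short straight
segments to paths shows that $\Phi$ is locally Lipschitz inside $K$ and
that $\nabla\Phi\cdot\xi\le\ell(x,\xi)+\lambda$ for all $\xi$. Thus
$H(x,\nabla\Phi)\le\lambda$ almost everywhere. To reach the boundary of
$K$, we contract toward an interior point,
$x_\gamma=x_0+(1-\gamma)(x-x_0)$. Assumption 3 gives
$w_r(x)\le(1+C\gamma)w_r(x_\gamma)$, and
\begin{equation*}
\sum_rw_r(x_\gamma)e^{\nu_r\cdot\nabla\Phi(x_\gamma)+\chi\sigma_r}
\le\lambda+\sum_rw_r(x_\gamma)\le C.
\end{equation*}
So $\Phi(x_\gamma)/(1-\gamma)$ satisfies $H\le\lambda+C\gamma$ on $K$.
By convexity in $p$, so does its convolution $\Phi_\gamma$ with a
sufficiently narrow smooth kernel, after enlarging $C$.

Put $\psi=\Phi-v$ and $\psi_\gamma=\Phi_\gamma-v$, so that
$\psi_\gamma\to\psi$ uniformly near $x_j^\pm$. Given a small $\beta>0$,
choose a smooth function $\Xi$ with $0\le\Xi'\le1-\beta$ that is
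constant within $\beta$ of each of the values $\psi(x_j^\pm)$ and rises
by at least $\Gamma_j-\Delta_jv-C\beta$ between them. Replace $v$ by
$v+\hat\zeta(s)\,\Xi(\psi_\gamma(x))$, where $\hat\zeta\in[0,1]$ is a
narrow bump with $\hat\zeta(s_j)=1$. The gradient is unchanged in
neighborhoods of $x_j^\pm$ that do not depend on $\gamma$. Outside
them, $H(x,\nabla v)\le\lambda-c_\beta$ with $c_\beta>0$, and the new
gradient is a convex combination of $\nabla v$ and $\nabla\Phi_\gamma$
with weight at least $\beta$ on $\nabla v$. There
$H\le\lambda-\beta c_\beta+C\gamma<\lambda$ for small $\gamma$. By
continuity in $s$, a narrow enough bump preserves (\ref{D1}) and
(\ref{D2}), while now $\Delta_jv\ge\Gamma_j-C\beta$. Therefore
(\ref{upper}) holds with $\Gamma_j$ in place of $\Delta_jv$.

For the lower bound, we use $f_-^j$ along arc $j$ and change branches
at the points $s_j+O(\eps)$ where the two functions $g^j|_{\delta=0}$
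cross. Each change occupies a fixed time $T$, the duration of a path
whose cost is within $\beta$ of $\Gamma_j$. Given any lattice point in
the support of the old $f_-$, deform this path by $O(\rho)$ into a path
$X(t)$ from that point to the center of the new core. Define $p(t)$ by
$dX/dt=H_p(X,p)$.

We now make the standard change of measure \cite{shwartz}. Let the
reactions fire as independent Poisson processes with rates
$Nw_r(X(t),s_j,0)e^{p(t)\cdot\nu_r+\chi\sigma_r}$, so that the mean
trajectory is $X(t)$. By Kolmogorov's inequality, with probability
tending to one all reaction counts stay within $N^{2/3}$ of their
means. The trajectory then stays within $O(\eps^{1/3})\ll\rho$ of $X$
and ends in the new core. On this event, the logarithm of $e^{\chi Q}$
times the likelihood ratio of the true process to this one is
\begin{equation*}
-N\!\int\left(p\cdot\frac{dX}{dt}-H\right)dt+o(N)
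=-N\!\int\ell\,dt+o(N).
\end{equation*}
The old $f_-$ is at most $e^{Nv(x_j^-)+o(N)}$, and the new one is at
least $e^{Nv(x_j^+)-o(N)}$ in its core. Hence the propagator across the
change obeys
\begin{equation*}
Uf_-^{\rm new}\ge
e^{N[T\lambda-\Gamma_j-\beta+\Delta_jv-o(1)]}f_-^{\rm old}.
\end{equation*}
We multiply these inequalities with the lower bounds along the arcs.
The terms $T\lambda$ make up for the omitted time intervals, and the
$\Delta_jv$ cancel against the total derivatives in $\tilde g^j$. As
$\beta\to0$, the result matches the upper bound.

We conclude that, on a switching cycle, for $N,T_0\to\infty$ with $T_0$
bounded by any fixed power of $N$,
\begin{multline}
\Lambda=T_0\int_0^1\mu(s)\,ds-N\sum_j\int_{{\rm arc}\,j}p\cdot dx\\
-N\sum_j\Gamma_j+o(N).
\label{switch}
\end{multline}
If $T_0\ll N$, one may replace $\mu$ by $N\lambda$.

The last sum in (\ref{switch}) depends only on where the contour
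crosses the transitions, and not on the speed, so it is geometric.
However, the reversed cycle pays the costs $\Gamma_j'$ of the opposite
jumps. The part of $\Lambda-T_0\int\mu\,ds$ that is even under reversal
is therefore $-\frac N2\sum_j(\Gamma_j+\Gamma_j')+o(N)$. This sum is
strictly positive. To see it, add to $v$ a smooth function that equals
$0$ near $x_j^-$ and $\pm\beta$ near $x_j^+$. For small $\beta$ this
preserves $H\le\lambda$, which gives $\Gamma_j\ge\Delta_jv+\beta$ and
$\Gamma_j'\ge-\Delta_jv+\beta$.

In contrast, at fixed $N$ the difference $\Lambda-T_0\int\mu\,ds$ tends
to the Berry phase of $\cL$ as $T_0\to\infty$ \cite{epl,mss}. That
phase is a line integral and is exactly odd under reversal. Thus the
two limits do not commute. In at least one direction of driving, even
the exact finite-$N$ Berry phase is wrong by an amount of order $N$ for
every period polynomial in $N$. A related penalty for switching between
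the best sites appears in two-patch population models with weak
migration \cite{benaim}.

{\em Interacting ratchets and epidemics on networks.} We now verify
(\ref{D1}) and (\ref{D2}) for monostable systems. Suppose that the rate
equations $dx/dt=b(x,s)\equiv\sum_r\nu_rw_r$ keep $K$ invariant and
have, for each frozen $s$, a linearly stable interior fixed point $x_s$
that attracts all of $K$. Let $\varphi_t$ be their flow. By
compactness, there is a $T$ with $|\varphi_T(x)-x_s|\le|y|/2$ for all
$x$ and $s$. Then $\Psi=\int_0^T|\varphi_t(x)-x_s|^2dt$ is smooth,
$\nabla\Psi=O(|y|)$, and $b\cdot\nabla\Psi\le-3|y|^2/4$. At $\chi=0$
and for small $\alpha>0$, this gives
$H(x,\alpha\nabla\Psi)\le-\alpha|y|^2/2$.

The saddle point $(x_s,0)$ is nondegenerate, so it continues smoothly
to small $\chi$. With the continued values, put
\begin{equation*}
v=\alpha\Psi+[p_s-\alpha\nabla\Psi(x_s)]\cdot x.
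\end{equation*}
The function $H(x,\nabla v)$ is stationary at $x_s$, and it is
$C^2$-close to its form at $\chi=0$. So $x_s$ remains its nondegenerate
global maximum. Hence (\ref{expansion}) and (\ref{geom}) hold for every
monostable network, uniformly in an interval of $\chi$ around zero that
does not depend on $N$ or $T_0$.

As a first application, let $N$ particles hop on a ring of $L$ sites
with the smooth convex energy $NE(x,s)$. A hop from site $i$ to a
neighbor has $w=a\,x_ie^{\partial_iE}$, where the factor
$a=a_l(x,s)>0$ belongs to the link $(l,l+1)$ that is used. The rate
equations carry every state into the interior, where the strictly
convex free energy $\sum_ix_i\ln x_i+E$ decreases to its minimum. The
linearization there is minus the product of a graph Laplacian and a
positive Hessian, so it is stable, and our results apply. If we count
hops through the link $(L,1)$, then to first order in $\chi$ the
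equation $H_x=0$ becomes Kirchhoff's law with conductances $a_l$. Its
solution is $p_i=\chi R_i$, with
$R_i=\sum_{l<i}a_l^{-1}/\sum_la_l^{-1}$. The leading mean charge is
$-N\oint\sum_iR_i\,dx_i$, an interacting lattice version of Parrondo's
formula \cite{parrondo}, and (\ref{geom}) gives its correction.

As a second application, let $x_i$ be the infected fraction of
community $i$ in an SIS network \cite{yorke}. Infection has
$w=(1-x_i)(k_i+\sum_lk_{il}x_l)$ and recovery has $w=k_i'x_i$, with
$k_i,k_i'>0$ and $k_{il}\ge0$. The flow preserves order, so the
trajectories from the empty and the fully infected states converge to
fixed points $x\le x'$ that bound all others. These coincide. Otherwise,
at the index that maximizes $x_i'/x_i=\tau>1$, the two sides of
$k_i'x_i/(1-x_i)=k_i+\sum_lk_{il}x_l$ would grow by more and by less
than the factor $\tau$, respectively. The Jacobian has nonnegative
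off-diagonal entries and maps $x$ to a negative vector, so it is
stable. Our results therefore hold for all contact rates, including the
epidemic threshold, where the pump flux of the linear model in
\cite{SN} diverges.

{\em Pump current in a bin with interactions.} Finally, consider one
species with $\nu_r=\pm1$, $K=[0,1]$, and arbitrary $\chi$. Then
\begin{equation*}
H=k_+e^p+k_-e^{-p}-k_0,
\end{equation*}
where $k_\pm$ are the summed in- and out-rates, weighted by
$e^{\chi\sigma_r}$, and $k_0$ is the total rate. The minimum over $p$
lies at $p_0=\frac12\ln(k_-/k_+)$ and equals $W=2\sqrt{k_+k_-}-k_0$.

Suppose that the global maximum of $W$ is interior and nondegenerate,
and that it is unique except at finitely many transversal ties between
two maxima. Let $\zeta_0(x)\ge0$ be smooth, positive at $x=0,1$, and
zero near all these maxima. The choice
$\partial_xv=\frac12\ln[(k_-+\gamma\zeta_0)/(k_++\gamma\zeta_0)]$ gives
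\begin{equation*}
H\le2\sqrt{(k_++\gamma\zeta_0)(k_-+\gamma\zeta_0)}-k_0,
\end{equation*}
so (\ref{D1}) and (\ref{D2}) hold for small $\gamma$. Minimizing
(\ref{Gamma}) over the speed at each point selects a root $p$ of
$H=\lambda$. Thus $\Gamma_j=\int_{x_j^-}^{x_j^+}p_0\,dx+I_j$, where
\begin{equation}
I_j=\left|\int_{x_j^-}^{x_j^+}
\arccosh\frac{\lambda+k_0}{2\sqrt{k_+k_-}}\,dx\right|.
\label{Ij}
\end{equation}
The geometric part of (\ref{switch}) becomes
$-N\oint p_0\,dx-N\sum_jI_j$, with the contour closed by segments at
fixed $s$.

Both new effects occur in a simple variant of the bin model of
\cite{SN}. A bin B exchanges particles with reservoirs S and P, and we
count the net transfer into P. With $z=2x-1$ and an occupancy-dependent
activity $\phi=1+z^2+\eta z$, the reactions are
\begin{enumerate}\itemsep 0mm
\item ${\rm S}\to{\rm B}$; $w=(1-\theta)\,\phi\,(1-x)$,
\item ${\rm B}\to{\rm S}$; $w=(1-\theta)\,\phi\,x$,
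\item ${\rm P}\to{\rm B}$; $w=\theta\,\phi\,(1-x)$,
\item ${\rm B}\to{\rm P}$; $w=\theta\,\phi\,x$,
\end{enumerate}
where $0<\theta<1$ and $|\eta|<2$. The drift is $b=-z\phi$, so the only
deterministic steady state is $x=1/2$, whatever $\theta$ and $\eta$
are.

First let both parameters vary, and let $\chi$ be small. To first
order, $\chi$ only shifts $p$ by $\chi\theta$, so the linear term of
(\ref{geom}) is $-N\chi\oint\theta\,d\bar x$. At $\chi=0$ we have $P=0$
on the line $p=0$, and at $x=1/2$ we have $A=1$ and, from
(\ref{riccati}), $\partial_pP=-b''/2b'=-2\eta$. The saddle point of
(\ref{HN}) is therefore at $\bar x=1/2-\eta/2N+O(N^{-2})$. The mean
geometric charge per cycle is
\begin{equation}
\la Q\ra_{\rm geom}=\frac12\oint\theta\,d\eta+O(N^{-1}),
\label{noise}
\end{equation}
while (\ref{SN}) gives zero. There is an independent check of
(\ref{noise}). The stationary distribution is the binomial one divided
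by $\phi$, with mean occupancy $N/2-\eta/2+O(N^{-1})$, and a fraction
$\theta$ of any net outflow goes to P.

Now fix $\theta=1/2$ and drive only $\eta=\eta_0\sin2\pi s$. Then
\begin{equation*}
W=\phi\,(\omega\sqrt{1-z^2}-1),\qquad\omega=\cosh(\chi/2).
\end{equation*}
For $\eta=0$ and $\omega>2$, $W$ has two equal nondegenerate maxima at
$\pm z_*$, where
\begin{equation*}
\sqrt{1-z_*^2}=\frac{1+\sqrt{1+6\omega^2}}{3\omega}.
\end{equation*}
This is a symmetry-breaking transition of the kind found in
\cite{baek}. Since $\partial_\eta W$ has opposite signs at the two
maxima, every sufficiently small $\eta_0>0$ gives a switching cycle
with two jumps. Here $p_0$ does not depend on $s$, so
$\oint p_0\,dx=0$. With $\lambda_*=W(z_*)$ at $\eta=0$,
Eqs.~(\ref{switch}) and (\ref{Ij}) give
\begin{multline}
\frac1N\left[\Lambda-T_0\int_0^1\mu\,ds\right]\to\\
-\int_{-z_*}^{z_*}\arccosh
\frac{1+\lambda_*/(1+z^2)}{\omega\sqrt{1-z^2}}\,dz<0.
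\end{multline}
The contour encloses no area, so both the geometric term of (\ref{SN})
and the exact Berry phase vanish. The true speed-independent term is of
order $N$, and it does not even depend on the amplitude $\eta_0$.

{\em Conclusion.} We have determined the geometric part of the mgf for
nonlinear stochastic pumps that are dominated by nondegenerate
stationary saddle points. On regular cycles, the formula of Sinitsyn
and Nemenman extends to a uniform expansion, whose next geometric term
follows from two matrix equations. On cycles that cross a first-order
dynamical transition, it misses an extensive term, and the geometric
contribution is no longer odd under reversal. Our proofs concern the
mgf at real $\chi$ and, on regular cycles, the mean flux. They do not
justify termwise differentiation for higher cumulants, and they do not
cover systems dominated by limit cycles or the continuum limit of the
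ratchet. They also leave open the crossover from (\ref{switch}) to the
ordinary Berry phase, which we expect, but have not shown, to occur at
periods exponentially long in $N$.

\begin{thebibliography}{99}

\bibitem{parrondo} J.~M.~R.~Parrondo, {\em Phys.\ Rev.\ E} {\bf 57},
7297 (1998).

\bibitem{epl} N.~A.~Sinitsyn and I.~Nemenman, {\em EPL} {\bf 77}, 58001
(2007).

\bibitem{ren} J.~Ren, P.~H\"anggi and B.~Li, {\em Phys.\ Rev.\ Lett.}
{\bf 104}, 170601 (2010).

\bibitem{review} N.~A.~Sinitsyn, {\em J.\ Phys.\ A} {\bf 42}, 193001
(2009).

\bibitem{SN} N.~A.~Sinitsyn and I.~Nemenman, {\em Phys.\ Rev.\ Lett.}
{\bf 99}, 220408 (2007); arXiv:0705.2057.

\bibitem{ohkubo} J.~Ohkubo, {\em J.\ Stat.\ Mech.} P02011 (2008);
K.~Takahashi, K.~Fujii, Y.~Hino and H.~Hayakawa, {\em Phys.\ Rev.\
Lett.} {\bf 124}, 150602 (2020).

\bibitem{wang} Z.~Wang and J.~Ren, arXiv:2304.08181.

\bibitem{oka} Y.~Watanabe, Y.~Ishiguro and T.~Oka, arXiv:2607.17072.

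\bibitem{mss} P.~Monmarch\'e, S.~J.~Schreiber and \'E.~Strickler,
arXiv:2408.11179.

\bibitem{lazarescu} A.~Lazarescu, T.~Cossetto, G.~Falasco and
M.~Esposito, {\em J.\ Chem.\ Phys.} {\bf 151}, 064117 (2019).

\bibitem{chabane} L.~Chabane, A.~Lazarescu and G.~Verley,
arXiv:2109.06830.

\bibitem{liu} S.~Liu, arXiv:2501.08630; Y.~Li, Y.~Lou and Z.-C.~Wang,
arXiv:2609.26385.

\bibitem{fathi} A.~Fathi and A.~Siconolfi, {\em Invent.\ Math.}
{\bf 155}, 363 (2004); P.~Bernard, {\em Math.\ Res.\ Lett.} {\bf 14},
503 (2007).

\bibitem{kalman} R.~E.~Kalman, {\em Bol.\ Soc.\ Mat.\ Mexicana}
{\bf 5}, 102 (1960); P.~Lancaster and L.~Rodman, {\em Algebraic Riccati
Equations} (Oxford University Press, 1995).

\bibitem{helffer} B.~Helffer and J.~Sj\"ostrand, {\em Commun.\ Partial
Differ.\ Equ.} {\bf 9}, 337 (1984).

\bibitem{jaksic} V.~Jak\v si\'c, C.-A.~Pillet and A.~Shirikyan,
arXiv:1606.01498.

\bibitem{littlejohn} R.~G.~Littlejohn, {\em Phys.\ Rev.\ Lett.}
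{\bf 61}, 2159 (1988).

\bibitem{shwartz} A.~Shwartz and A.~Weiss, {\em Large Deviations for
Performance Analysis} (Chapman and Hall, London, 1995).

\bibitem{benaim} M.~Bena\"im, C.~Lobry, T.~Sari and \'E.~Strickler,
arXiv:2111.12633.

\bibitem{yorke} A.~Lajmanovich and J.~A.~Yorke, {\em Math.\ Biosci.}
{\bf 28}, 221 (1976).

\bibitem{baek} Y.~Baek, Y.~Kafri and V.~Lecomte, {\em Phys.\ Rev.\
Lett.} {\bf 118}, 030604 (2017).

\end{thebibliography}
\end{document}
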